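\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\bp}{\bm{p}}
\newcommand{\br}{\bm{r}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\eps}{\epsilon}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Normalized approximations in all dimensions]{Normalized approximations in all dimensions:\\ exceptional sets and algebraic orbits}
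\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11J13, 11J68, 11J81, 11K55}

\begin{abstract}
We strengthen both parts of the work of Dhanda and Haynes on accumulation points of the vectors $|q|^\eta(q\balph-\bp)$. First, for all $d\ge2$ and $0<\eta<1/d$, we find the exact Hausdorff dimension of the set of totally irrational $\balph\in\R^d$ for which these vectors are not dense. Second, when $\eta=1/d$ and $1,\alpha_1,\ldots,\alpha_d$ is a basis of a number field, we describe the accumulation set as a union of orbits of the closure of a group of units. We then show that each orbit is an entire component of a norm form hypersurface, which extends their theorem on ellipses and hyperbolas to every degree and signature. Only this last step assumes the algebraic independence of logarithms. That statement follows from Schanuel's conjecture, a proof of which was announced in December 2026.
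\end{abstract}

\maketitle

\section{Introduction}
Let $\balph\in\R^d$ and $\eta>0$. Following Dhanda and Haynes \cite{DH}, we call the vectors
\[|q|^\eta(q\balph-\bp),\qquad q\in\Z\setminus\{0\},\quad\bp\in\Z^d,\]
the $\eta$-\textit{normalized approximations} to $\balph$, and we denote the set of their accumulation points by $\mc A_\eta(\balph)$. Let $\mc D(\eta)$ be the set of $\balph$ with $\mc A_\eta(\balph)=\R^d$. It is contained in the set $K_d$ of those $\balph$ for which $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\Q$.

Two problems are left open in \cite{DH}. One is the size of $K_d\setminus\mc D(\eta)$ when $0<\eta<1/d$. The other is the shape of $\mc A_{1/d}(\balph)$ when $1,\alpha_1,\ldots,\alpha_d$ is a basis of a number field of degree greater than three. We treat both.

\subsection{Earlier results}
For $d\ge2$ and $0<\eta<1/d$, it is shown in \cite[Theorem 2]{DH} that
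\begin{equation}\label{eqn.Old}
\frac{d}{1+1/\eta}\le\dim_H(K_d\setminus\mc D(\eta))\le d-2+\frac{2(d+1)((1+\eta)d-1)}{(1+\eta)d^2}.
\end{equation}
The points of this set are singular, so the theorem of Cheung and Chevallier \cite{CC} also gives the upper bound $d^2/(d+1)$. Related dimension problems, for vectors with a prescribed uniform exponent, were studied by Bugeaud, Cheung and Chevallier \cite{BCC} and by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}.

For bases of number fields, the use of units to produce good approximations goes back to Cassels and Swinnerton-Dyer \cite{CSD} and Peck \cite{Peck}. The $(1/d)$-normalized approximations are known to lie near certain hypersurfaces \cite[Chapter 7]{Hens}. For totally real fields, Shapira and Weiss \cite{SW} proved that the primitive ones of bounded size have a singular limiting distribution. Theorems 4 and 5 of \cite{DH} determine $\mc A_{1/d}(\balph)$ for $d=1$ and $d=2$. In the cubic case it is a union of dilates of an ellipse, or of a hyperbola and its conjugate. The extension to $d\ge3$ is proposed there, with the distribution of units identified as the obstacle.

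\subsection{The dimension of the exceptional set}
Our first theorem replaces \eqref{eqn.Old} by an equality.

\begin{theorem}\label{thm.Dim}
Let $d\ge2$ and $0<\eta<1/d$. Put $\omega=1/\eta$ and
\[\omega_d=\frac{d+2+\sqrt{d^2+12}}{2},\qquad
\kappa_k=\frac{\left(\sqrt{(\omega+1-k)(\omega+k)}+\sqrt{(k-1)(\omega-d)}\right)^2}{(\omega+1)(\omega+2-k)}.\]
Then
\begin{equation}\label{eqn.Dim}
\dim_H(K_d\setminus\mc D(\eta))=\begin{cases}
d-2+\dfrac{d}{\omega+1}&\text{if }\omega\ge\omega_d,\\[8pt]
d-\min\{\kappa_2,\kappa_d\}&\text{if }d<\omega\le\omega_d.
\end{cases}
\end{equation}
The set of $\balph\in K_d$ for which $\mc A_\eta(\balph)$ lies in a hyperplane has the same dimension.
\end{theorem}

For example, when $d=2$ the dimension is $2\eta/(1+\eta)$ for $\eta\le1/4$, and it is
\[2-\frac{\left(\sqrt{(1-\eta)(1+2\eta)}+\sqrt{\eta(1-2\eta)}\right)^2}{1+\eta}\qquad\text{for}\quad \frac14\le\eta<\frac12.\]
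The lower bound in \eqref{eqn.Old} is sharp precisely when $d=2$ and $\eta\le1/4$. For $d\ge3$ both terms of the minimum are needed: $\kappa_d$ is the smaller one near $\omega=d$, and $\kappa_2$ is the smaller one for $\omega\ge d+1$.

The upper bound uses the variational principle of \cite{DFSU}, which reduces it to an extremal problem that we solve. For the lower bound we must also control the directions of approximation, so we construct a Cantor set directly, in the spirit of \cite{BCC,CC,DFSU}. Angular constraints were brought into the parametric geometry of numbers, for a different purpose, by Champagne and Roy \cite{CR}.

\subsection{Algebraic orbits in every degree}\label{subsec.Alg}
Now let $d\ge1$, and let $1,\alpha_1,\ldots,\alpha_d$ be a basis of a number field $K\subseteq\R$. Let $\Lambda^*$ be the dual of $\Z+\alpha_1\Z+\cdots+\alpha_d\Z$ with respect to the trace form. Write $\sigma_0=\mathrm{id},\sigma_1,\ldots,\sigma_r$ for the real embeddings of $K$, and $\sigma_{r+1},\ldots,\sigma_{r+s}$ for representatives of the pairs of non-real ones. For $\xi\in K$ define two elements of the algebra $\R^r\times\C^s$ by
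\[\xi'=(\sigma_1(\xi),\ldots,\sigma_{r+s}(\xi)),\qquad\pi(\xi)=|\xi|^{1/d}\xi'.\]
Let $M:\R^r\times\C^s\to\R^d$ be the linear map
\[(M\by)_i=\sum_{j\le r}(\alpha_i-\sigma_j(\alpha_i))y_j+2\,\mathrm{Re}\sum_{j>r}(\alpha_i-\sigma_j(\alpha_i))y_j,\]
which we will see is invertible. The hypersurface
\[|y_1\cdots y_r|\,|y_{r+1}\cdots y_{r+s}|^2=1\]
has $2^r$ connected components, distinguished by the signs of $y_1,\ldots,y_r$. For $\xi\neq0$, let $\mc C_\xi$ be the image under $M$ of the component on which $\sgn y_j=\sgn\sigma_j(\xi)$ for $1\le j\le r$. The component with all signs positive is a multiplicative group, which we call $S$.

Let $U$ be the group of units $u$ of $K$ that are positive at all real embeddings and satisfy $u\Lambda^*=\Lambda^*$. Finally, let $\Sigma$ be the closure of $\pi(U)$ in $S$.

\begin{theorem}\label{thm.Orbit}
With this notation,
\begin{equation}\label{eqn.Orbit}
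\mc A_{1/d}(\balph)=\bigcup_{\xi\in\Lambda^*\setminus\{0\}}M(\pi(\xi)\Sigma).
\end{equation}
Furthermore, $\Sigma=S$ if and only if
\begin{equation}\label{eqn.Full}
\mc A_{1/d}(\balph)=\bigcup_{\xi\in\Lambda^*\setminus\{0\}}|\NN(\xi)|^{1/d}\,\mc C_\xi.
\end{equation}
\end{theorem}

For $d\le2$, equation \eqref{eqn.Full} is the content of \cite[Theorems 4 and 5]{DH}. In higher degree it is a transcendence statement. We will see that for $K=\Q(\sqrt2,\sqrt3)$ it is equivalent to the $\Q$-linear independence of
\begin{equation}\label{eqn.Recip}
\frac1{\log(1+\sqrt2)},\qquad\frac1{\log(2+\sqrt3)},\qquad\frac1{\log(5+2\sqrt6)},
\end{equation}
which is a case of the four exponentials problem. The input that we use is the following.

\begin{itemize}
\item[(L)] \textit{If $z_1,\ldots,z_m\in\C$ are linearly independent over $\Q$ and $e^{z_1},\ldots,e^{z_m}$ are algebraic, then $z_1,\ldots,z_m$ are algebraically independent over $\Q$.}
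\end{itemize}

This is a special case of Schanuel's conjecture. A proof of that conjecture, with a formalization in Lean, was announced by OpenAI on December 12, 2026 (see \cite[Remark 1]{Law}). It has not been refereed and we have not checked it, so we keep (L) as an explicit hypothesis. Theorems \ref{thm.Dim} and \ref{thm.Orbit} do not depend on it.

\begin{theorem}\label{thm.Full}
Assume \textup{(L)}. Then \eqref{eqn.Full} holds for every $d\ge1$ and every basis $1,\alpha_1,\ldots,\alpha_d$ of a real number field.
\end{theorem}

No condition is placed on the signature, the subfields or the Galois group of $K$. Schanuel's conjecture was applied to a related question, on closures of subgroups of algebraic tori, by Prasad \cite{Pras}.

Section \ref{sec.Prelim} collects preliminary material. The two bounds in Theorem \ref{thm.Dim} are proved in Sections \ref{sec.Upper} and \ref{sec.Lower}. Sections \ref{sec.Orbit} and \ref{sec.Full}, which can be read independently of these, contain the proofs of Theorems \ref{thm.Orbit} and \ref{thm.Full}.

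\section{Notation and preliminary results}\label{sec.Prelim}

\noindent\textbf{Notation:} We write $|\cdot|$ for the Euclidean norm. In Sections \ref{sec.Prelim}--\ref{sec.Lower} we assume that $d\ge2$, and we put
\[n=d+1,\qquad\omega=\frac1\eta,\qquad\eps=\omega-d>0,\qquad\beta=\frac1{\omega+1}=\frac{\eta}{1+\eta}.\]
We denote the right hand side of \eqref{eqn.Dim} by $d-\kappa$.

\subsection{Geometry of numbers}
A lattice $\Gamma\subset\R^n$ may have any rank $m\geq 1$. Its covolume $\cov\Gamma$ and its dual are taken in its span, and its successive minima are $\lambda_1\le\cdots\le\lambda_m=\lambda_{\max}$. We use the following standard facts \cite{Cass}.
\begin{itemize}
\item We have $\lambda_1\cdots\lambda_m\asymp\cov\Gamma$.
\item The number of points of $\Gamma$ of length at most $\varrho$ is $\ll\prod_i(1+\varrho/\lambda_i)$.
\item Every point of the span is within $O(\lambda_{\max})$ of $\Gamma$, and within $O(1/\lambda_1)$ of the dual lattice.
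\end{itemize}
For a primitive sublattice $W$, we identify $\Gamma/W$ with the projection of $\Gamma$ to $W^\perp$. Then $\cov\Gamma=\cov W\cdot\cov(\Gamma/W)$ and
\begin{equation}\label{eqn.Ext}
\lambda_{\max}(\Gamma/W)\le\lambda_{\max}(\Gamma)\ll\lambda_{\max}(W)+\lambda_{\max}(\Gamma/W).
\end{equation}

For $\tau\ge0$ and $\bz\in\R^d$ define a linear map of $\R\times\R^d$ by
\[g_{\tau,\bz}(y_0,\by)=(e^\tau(y_0+\by\cdot\bz),\by),\]
and put $\mc L(t,\balph)=g_{t,\balph}\Z^n$. This lattice has covolume $e^t$, and
\begin{equation}\label{eqn.Move}
g_{\tau,\bz}\mc L(t,\balph)=\mc L(t+\tau,\balph+e^{-t}\bz).
\end{equation}
Its dual consists of the vectors
\begin{equation}\label{eqn.Dual}
(e^{-t}q,\ \bp-q\balph),\qquad(q,\bp)\in\Z^n.
\end{equation}
The minima of $\mc L(t,\balph)$ are nondecreasing in $t$, and $\lambda_1$ is unbounded if and only if $\balph\in K_d$.

\begin{lemma}\label{lem.Generic}
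Let $Z$ be a subspace of $\R^d$, let $\Gamma\subset\R\times Z$ be a lattice of rank $m$, and let $\tau\ge0$ and $Y\ge1$. Suppose that $R=(e^\tau\cov\Gamma)^{1/m}$ is at least $\lambda_{\max}(\Gamma)$. Then for all $\bz$ in the unit ball of $Z$, outside a set of relative measure $O(1/Y)$,
\[R/Y\le\lambda_1(g_{\tau,\bz}\Gamma)\le\lambda_{\max}(g_{\tau,\bz}\Gamma)\ll Y^{m-1}R.\]
The implied constants depend only on $d$.
\end{lemma}

\begin{proof}
If $\bv=(y_0,\by)\ne\bm0$ and $|g_{\tau,\bz}\bv|<R/Y$, then $|\bv|\le2R$ and $|y_0+\by\cdot\bz|<e^{-\tau}R/Y$. For fixed $\bv$, the last inequality holds on a set of relative measure $\ll e^{-\tau}R/(Y|\bv|)$. To see this, treat the cases $|y_0|\ge2|\by|$ and $|y_0|<2|\by|$ separately.

Apart from one pair of shortest vectors, all primitive vectors of $\Gamma$ have length at least $\lambda_2$. For $\lambda_2\le\varrho\le4R$ there are $\ll\varrho^2R^{m-2}/\cov\Gamma$ vectors of length at most $\varrho$. Summing over dyadic ranges gives
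\[\sum_{\bv\text{ primitive},\ |\bv|\le2R}\frac1{|\bv|}\ll\frac1{\lambda_1}+\frac{R^{m-1}}{\cov\Gamma}\ll\frac{R^{m-1}}{\cov\Gamma}=\frac{e^\tau}R.\]
This proves the bound for $\lambda_1$. The bound for $\lambda_{\max}$ follows because $\cov(g_{\tau,\bz}\Gamma)\ll R^m$.
\end{proof}

\subsection{The variational principle}
By a \textit{system} we mean a continuous piecewise linear map $P=(P_1,\ldots,P_n):[0,\infty)\to\R^n$ with these properties:
\begin{itemize}
\item the components are nondecreasing, $P_1\le\cdots\le P_n$, and $\sum_lP_l(t)-t$ is constant;
\item on any interval where $P_j<P_{j+1}$, the sum $P_1+\cdots+P_j$ is convex with slopes in $\{0,1\}$.
\end{itemize}
Outside a discrete set of times, the components that are increasing form a single block of equal components. Let $p(t)$ be the number of components strictly below this block, and define the \textit{cost}
\[C(t)=\int_0^tp(\tau)\,d\tau.\]
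We say that $P$ \textit{represents} $\balph$ if $P_l(t)-\log\lambda_l(\mc L(t,\balph))$ is bounded for each $l$.

\begin{theorem}[{\cite[Section 4]{DFSU}}]\label{thm.VP}
Every $\balph\in\R^d$ is represented by a system. Let $\mc F$ be a Borel family of systems which contains every system at bounded distance from one of its members. Then the set of $\balph$ represented by members of $\mc F$ has Hausdorff dimension
\[\sup_{P\in\mc F}\left(d-\limsup_{t\to\infty}\frac{C(t)}t\right).\]
\end{theorem}

This is the case of $1\times d$ matrices in \cite{DFSU}. A template $\bm f$ there corresponds to the system $P_l(t+t/d)=f_l(t)+t/d$, and its local contraction rate is $d-p$.

\subsection{An elementary minimization}
For $k\in\{2,d\}$ and $0<u<1$ put
\[\Phi_k(u)=\frac1{(\omega+1)(1-u)}\left(\omega+\frac{(k-1)(d-k+\eps/u)}{\omega+2-k}\right).\]
A calculation gives
\begin{equation}\label{eqn.End}
\Phi_2(1/\omega)=\frac{\omega+2+\eps}{\omega+1}=2-\frac d{\omega+1}.
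\end{equation}
Call $(k,u)$ \textit{admissible} if the numbers
\begin{equation}\label{eqn.Param}
a=1-(\omega+2-k)u,\qquad x=1-u,\qquad b=1+\frac{\eps}{n-k}
\end{equation}
satisfy $0<ab<x$.

\begin{lemma}\label{lem.Min}
We have $\Phi_2\ge\kappa$ on $(0,1/\omega]$, and if $\eps<1$ then $\Phi_d\ge\kappa$ on $(0,1)$. There are admissible pairs with $\Phi_k(u)$ arbitrarily close to $\kappa$. Also, $\kappa$ is continuous in $\omega$.
\end{lemma}

\begin{proof}
With $v=u/(1-u)$ and $m=\omega+1-k$, we have
\[\Phi_k(u)=\frac{(1+v)\big(m(\omega+k)+(k-1)\eps/v\big)}{(\omega+1)(m+1)}.\]
This decreases to its minimum $\kappa_k$, at $v_k=\sqrt{(k-1)\eps/(m(\omega+k))}$, and then increases. Admissibility means that $\eps/m^2<v<1/m$. The inequality $v_k>\eps/m^2$ always holds, since $\eps\le m-1$ and
\[\eps(\omega+k)\le(k-1)(m-1)(m+3)<(k-1)m^3.\]
The inequality $v_k<1/m$ says that $(k-1)\eps m<\omega+k$. For $k=2$ it is equivalent to $\omega<\omega_d$, and for $k=d$ it holds whenever $\eps<1$. If $\eps\ge1$ then $\Phi_d\ge\Phi_2$ on $(0,1)$, because $\eps/u\ge1$ and $2+\eps\le\omega$; hence $\kappa_d\ge\kappa_2$. Since $\omega_d>d+1$, the assertions follow from these facts and \eqref{eqn.End}. For $\omega\ge\omega_d$ the required pairs have $k=2$ and $u$ just below $1/\omega$.
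\end{proof}

\section{Proof of Theorem \ref{thm.Dim}: the upper bound}\label{sec.Upper}
For a system $P$, let $\mc T$ be the set of times at which $P_1$ has positive right derivative. By convexity,
\begin{equation}\label{eqn.Conv}
t\in\mc T,\quad P_2(t)-P_1(t)>c>0\quad\Longrightarrow\quad P_1(t+c)=P_1(t)+c.
\end{equation}
Let $\mc F$ be the Borel family of systems for which $P_1\to\infty$ and $P_2(t)-\beta t$ is bounded above on $\mc T$.

Theorem \ref{thm.VP} applies to $\mc F$. Indeed, let $P\in\mc F$, and note that $P_1(t)\le\beta t+O(1)$ for all $t$. Let $\tilde P$ be a system within $c_0$ of $P$, put $c=2c_0+1$, and suppose that $\tilde P_1$ has positive right derivative at $t$. Either $\tilde P_2(t)\le\tilde P_1(t)+c$, or \eqref{eqn.Conv} gives $P_1(t+c)>P_1(t)$, so that $\mc T$ meets $[t,t+c]$. In both cases $\tilde P_2(t)\le\beta t+O(1)$.

The upper bound therefore follows from the next two lemmas.

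\begin{lemma}
If $P$ represents a point $\balph\in K_d\setminus\mc D(\eta)$, then $P\in\mc F$.
\end{lemma}

\begin{proof}
We have $P_1\to\infty$ because $\balph\in K_d$. Choose a ball $B(\bm\gamma,2\varrho)$ containing neither $\bm0$ nor any normalized approximation. The set of normalized approximations is stable under multiplication by the numbers $m^{1+\eta}$, $m\in\N$, whose consecutive ratios tend to $1$. It follows that the normalized approximations in the cone over $B(\bm\gamma,\varrho)$ are bounded away from $\bm0$.

Let $t\in\mc T$ be large and write $\mc L=\mc L(t,\balph)$. We claim that there is a subspace $V\subseteq\R^n$ which contains a vector $(z_0,-\bm\gamma)$ with $|z_0|\ll1$, and all of whose points are within $O(e^{-P_2(t)})$ of the dual of $\mc L$.

Let $c_0$ bound the functions $|P_l-\log\lambda_l|$, and put $c=2c_0+1$. If $P_2(t)-P_1(t)\le c$, take $V=\R^n$. Otherwise let $\bv=(y_0,\by)$ be a shortest vector of $\mc L$. By \eqref{eqn.Conv} we have $|g_{c,\bm0}\bv|\ge2|\bv|$, so $|y_0|\ge e^{-c}|\bv|$. Thus $V=\bv^\perp$ contains a vector $(z_0,-\bm\gamma)$ as required. The points of the dual of $\mc L$ that lie in $V$ form the dual of $\mc L/\Z\bv$, and $\lambda_1(\mc L/\Z\bv)\ge\lambda_2(\mc L)/2$. This proves the claim.

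Now approximate $c_1e^{-P_2(t)}(z_0,-\bm\gamma)$ by a vector \eqref{eqn.Dual}, where $c_1$ is a large constant. We obtain $(q,\bp)$ such that $q\balph-\bp$ lies in the cone and
\[|q|\ll e^{t-P_2(t)},\qquad0<|q\balph-\bp|\ll e^{-P_2(t)}.\]
The second bound forces $q\ne0$. Hence $1\ll|q|^\eta|q\balph-\bp|\ll e^{(1+\eta)(\beta t-P_2(t))}$.
\end{proof}

\begin{lemma}
Every $P\in\mc F$ satisfies $\limsup_{t\to\infty}C(t)/t\ge\kappa$.
\end{lemma}

\begin{proof}
Since $\omega+1>n$, we may subtract one large constant from all components and assume that
\begin{equation}\label{eqn.Constraint}
(\omega+1)P_2(t)\le\sum_lP_l(t)\qquad\text{for }t\in\mc T.
\end{equation}
We consider only times at which $P_1>0$. Let $f(t)$ be the unique $h>0$ such that
\[\sum_l\max\{P_l(t)-h,0\}=\eps h.\]
Then $f<P_n$, and \eqref{eqn.Constraint} gives $P_2\le f$ on $\mc T$. On an interval of linearity contained in $\mc T$, the increasing components equal $P_1\le f$, so $f$ is constant there. Consequently $P_1<f$ on $\mc T$.

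Choose $s_1\in\mc T$, write $f_i=f(s_i)$, and let $s_{i+1}$ be the last time at which $P_1=f_i$. Then $s_{i+1}\in\mc T$ and $f_{i+1}>f_i$. The $s_i$ lie in different intervals of linearity, so $s_i$ and $f_i$ tend to infinity.

\medskip
\noindent\textbf{The cost of one step:} Fix $i$, and divide all heights and costs by $f_{i+1}$. In these units let $A=P(s_i)$, $B=P(s_{i+1})$ and $\Delta C=C(s_{i+1})-C(s_i)$. Define $a,x,L,u$ by
\[a=B_1=f_i/f_{i+1},\qquad x=B_2,\qquad L=1-a,\qquad\sum_lB_l=(\omega+1)(1-u).\]
For a height $h>a$, distinct from all $A_l$ and $B_l$, put
\[j=j(h)=\#\{l:B_l<h\},\qquad m=m(h)=\#\{l:A_l>h\}.\]
All integrals below are with respect to $h$. We have $1\le j\le n-m$, and the definition of $f$ gives
\begin{equation}\label{eqn.Areas}
\int_a^\infty m=\eps a,\qquad\int_1^\infty(n-j)=\eps,\qquad\int_a^1j=(\omega+1)u.
\end{equation}
Together with \eqref{eqn.Constraint}, this shows that $0<u\le1-x$. Put $R=\int_x^1(d-j)$. Since $j=1$ on $(a,x)$ and $j\ge2$ above $x$, the third integral in \eqref{eqn.Areas} is at least $L+(1-x)$, and it equals $L+(d-1)(1-x)-R$. Therefore
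\begin{equation}\label{eqn.L}
L\le\min\{\omega u,1\},\qquad L\le(2+\eps)u+R,
\end{equation}
and
\begin{equation}\label{eqn.u}
(\omega+1)u=dL-(d-1)(x-a)-R.
\end{equation}

Suppose that $m>0$ and $j+m=n$ at some height $h$. Then $P_j<P_{j+1}$ throughout $[s_i,s_{i+1}]$. The sum $P_1+\cdots+P_j$ is increasing at $s_i$, so by convexity it has slope $1$ on the whole interval. Hence $A_l=B_l$ for all $l>j$. This is impossible if $B_n>A_n$. It is also impossible if $h<1$, as it would give $f_i=f_{i+1}$. Since $j\le d$ on $(a,1)$, we conclude that
\begin{equation}\label{eqn.Inter}
j+m\le d\quad\text{on }(a,1),\text{ and also wherever $m>0$ if }B_n>A_n.
\end{equation}

Exactly $n-j-m$ components cross the height $h$ during the step, and $p(t)\ge j$ at each crossing. Since $dC=\sum_lp\,dP_l$, we obtain from \eqref{eqn.Areas} that
\begin{equation}\label{eqn.Cost}
\Delta C\ge\int_a^\infty j(n-j-m)=\omega L+X,
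\end{equation}
where
\[X=\int_x^1(j-1)(d-j-m)+\int_1^\infty(j-1)(n-j-m).\]
Every factor in these two integrands is nonnegative.

We also need a modified cost. In the original units, let $j_i(h)$ be the number of components of $P(s_i)$ below $h$, and put
\[\tilde C_i=C(s_i)-\int_{f_i}^\infty(j_i-2)(n-j_i).\]
We have $\tilde C_i\le C(s_i)$, because $P_2(s_i)\le f_i$. In the units of the step, \eqref{eqn.Cost} gives $\tilde C_{i+1}-\tilde C_i\ge\omega L+\tilde X$, where
\[\tilde X=\int_x^1(j-1)(d-j)+\eps+\int_a^\infty(d-j-m)m.\]

\medskip
\noindent\textbf{Selecting the steps:} Define $\delta_1\le\delta_0$ by
\[\omega+\delta_0=\liminf_{i\to\infty}\frac{C(s_i)}{f_i},\qquad\omega+\delta_1=\liminf_{i\to\infty}\frac{\tilde C_i}{f_i}.\]
Here $\delta_0\geq0$ by \eqref{eqn.Cost}. It is finite because $C(t)\ll t$ and
\begin{equation}\label{eqn.Time}
s_{i+1}=(\omega+1)(1-u)f_{i+1}+O(1).
\end{equation}
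Summing over the steps shows that, if $\delta>\delta_0$, then $X\le\delta L$ for infinitely many $i$. Likewise, if $\delta>\delta_1$, then $\tilde X\le\delta L$ for infinitely many $i$.

Put $\delta_*=\delta_0$ if $\delta_0<1$, and $\delta_*=\max\{\delta_1,1\}$ otherwise. We will prove that, for every $\delta>\delta_*$ close to $\delta_*$, infinitely many steps satisfy
\begin{equation}\label{eqn.Goal}
\frac{\omega+\delta}{(\omega+1)(1-u)}\ge\kappa.
\end{equation}
As $\delta_*\le\delta_0$, this and \eqref{eqn.Time} give $\limsup C(t)/t\ge\kappa(\omega+\delta_*)/(\omega+\delta)$. The lemma then follows on letting $\delta\to\delta_*$.

\medskip
\noindent\textbf{The case $\delta_0<1$:} Let $\delta_0<\delta<1$, and consider a step with $X\le\delta L$. If $A_n>x$ then $m\ge1$ on $(a,x)$, so
\begin{equation}\label{eqn.Overlap}
\eps-\int_x^\infty m\ge x-a.
\end{equation}

Suppose first that $B_d\ge1$, so that $2\le j\le d-1$ on $(x,1)$. If $A_n>x$, then
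\[X\ge R+\eps-\int_x^\infty m\ge(1-x)+(x-a)=L,\]
which is false. Thus $m=0$ above $x$, and
\[\delta\min\{\omega u,1\}\ge X\ge(d-2)(1-x)+\eps\ge(d-2)u+\eps.\]
For $u'=\min\{u,1/\omega\}$ this gives $\delta\ge(d-2+\eps/u')/\omega$. The left side of \eqref{eqn.Goal} is therefore at least $\Phi_2(u')$, and Lemma \ref{lem.Min} applies.

Suppose next that $B_d<1$. Then $j=d$ on $(B_d,B_n)$, and \eqref{eqn.Inter} gives $A_n\le B_d$. Hence
\begin{equation}\label{eqn.Xd}
\delta L\ge X\ge R-\int_x^\infty m+(d-1)\eps\ge(d-1)\eps.
\end{equation}
In particular $\eps<1$. We claim that
\begin{equation}\label{eqn.Claimd}
(d-1)\eps\le\delta(2+\eps)u.
\end{equation}
If $A_n\le x$, then \eqref{eqn.Xd} gives $(d-1)\eps\le\delta(L-R)$, and the claim follows from \eqref{eqn.L}. If $A_n>x$, then $B_d>B_2$, so $d\ge3$. Now \eqref{eqn.Overlap} and \eqref{eqn.Xd} give $L\ge R+(d-1)(x-a)$. By \eqref{eqn.u},
\[L\le\frac{\omega+1}{d-1}\,u\le(2+\eps)u,\]
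and the claim follows from \eqref{eqn.Xd}. By \eqref{eqn.Claimd}, the left side of \eqref{eqn.Goal} is at least $\Phi_d(u)\ge\kappa$.

\medskip
\noindent\textbf{The case $\delta_0\ge1$:} Let $\delta>\delta_*\ge1$, and consider a step with $\tilde X\le\delta L$.

If $B_n=A_n$, then $m\ge1$ wherever $n-j-m>0$. Also $m\geq1$ on $(a,1)$, so $n-j\ge2$ there by \eqref{eqn.Inter}. Thus
\[\tilde X\ge\eps+\int_a^\infty(n-j-m)-\int_a^\infty m=2\eps L+\int_a^1(n-j)\ge(2+\eps)L.\]
So $\delta\ge2+\eps$, and \eqref{eqn.Goal} follows from \eqref{eqn.End}.

If $B_n>A_n$, then \eqref{eqn.Inter} gives $\tilde X\ge R+\eps$. By \eqref{eqn.L},
\[(\delta-1)\min\{\omega u,1\}\ge(\delta-1)L\ge\eps-(2+\eps)u.\]
For $u\le1/\omega$ this says that $\delta\ge(d-2+\eps/u)/\omega$, so the left side of \eqref{eqn.Goal} is at least $\Phi_2(u)\ge\kappa$. For $u>1/\omega$ it gives
\[\frac{\omega+\delta}{1-u}\ge2+\eps+\frac{\omega-1}{1-u}>\omega+2+\eps,\]
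and \eqref{eqn.Goal} again follows from \eqref{eqn.End}.
\end{proof}

\section{Proof of Theorem \ref{thm.Dim}: the lower bound}\label{sec.Lower}
We will prove the following statement.

\begin{lemma}\label{lem.Cantor}
Let $(k,u)$ be admissible. There is a set $\mc E\subseteq K_d$ with $\dim_H\mc E\ge d-\Phi_k(u)$ such that $\mc A_{\eta'}(\balph)$ lies in a hyperplane for all $\balph\in\mc E$ and all $\eta'>\eta$.
\end{lemma}

Letting $\eta$ increase to $\eta'$ and using Lemma \ref{lem.Min} then gives the lower bound in Theorem \ref{thm.Dim}, together with its last assertion.

\begin{proof}
Let $a,x,b$ be as in \eqref{eqn.Param}, so that $0<a<ab<x<1<b$. The construction proceeds in cycles indexed by $T=T_0a^{-i}$, $i\ge0$, with $T_0$ large. Each cycle has three phases, bounded by the times
\[t_0=(\omega+1)aT,\qquad t_1=(a+dx)T,\qquad t_2=(\omega+1)xT,\qquad t_3=(\omega+1)T.\]
The identities
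\[t_0=(k+(n-k)b)aT,\qquad t_2=(a+(k-1)x+(n-k)b)T\]
show that $t_0<t_1<t_2<t_3$. The time $t_3$ is the time $t_0$ of the next cycle. We write $X\lessapprox Y$ for $X\le T^{O(1)}Y$, and $X\approx Y$ if also $Y\lessapprox X$. No implied constant depends on the cycle. Lemma \ref{lem.Generic} is always used with $Y=T^3$.

At each stage we have a time $t$, a point $\balph$ and the lattice $\mc L=\mc L(t,\balph)$. In a phase of duration $\tau$ we choose $\bz$ in the unit ball of a subspace $Z$, and update these data by \eqref{eqn.Move}. The phase may end with a \textit{correction}, meaning a further update with $\tau=0$ and a vector of $Z$ of length $O(1/T)$.

Call a vector \textit{horizontal} if its first coordinate is zero. We use two simple observations. First, if all minima of a lattice are $\approx R$, then every direction in its span is within $O(1/T)$ of the direction of a primitive vector of length $\approx R$. To find one, take a lattice point near the point at distance $T\lambda_{\max}$ in that direction, and pass to the primitive vector on its ray. Second, if some vectors of $\R\times Z$ have directions within $O(1/T)$ of an orthonormal family in $\{0\}\times Z$, then one correction makes them all horizontal.

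At the start of each cycle we require that $\mc L$ contain a primitive vector $(0,\br)$ and that
\begin{equation}\label{eqn.Ind}
|\br|=e^{aT+\vartheta},\qquad|\vartheta|\le\sqrt T,\qquad\lambda_{\max}(\mc L)\le e^{abT+\sqrt T}.
\end{equation}
To begin, apply Lemma \ref{lem.Generic} to $\Z^n$ with $Z=\R^d$ and $\tau=naT_0$, and use the two observations. This gives \eqref{eqn.Ind} at time $naT_0$, which replaces $t_0$ in the first cycle.

\medskip
\noindent\textbf{First phase:} Take $Z=\br^\perp$ and $\Gamma=\mc L/\Z(0,\br)$. For $\bz\in Z$ the map $g_{\tau,\bz}$ fixes $(0,\br)$ and preserves $\R\times Z$. Lemma \ref{lem.Generic} applies since $ab<x$. For most $\bz$, all minima of the quotient at time $t_1$ are
\[\approx R_1=(e^{t_1}/|\br|)^{1/d}=e^{xT-\vartheta/d}.\]
Since $k-1\le\dim Z$, after a correction the quotient contains $k-1$ independent horizontal vectors of length $\approx R_1$. Let $W$ be the intersection of $\mc L$ with the span of these vectors and $(0,\br)$. It is a primitive horizontal sublattice of rank $k$, and all minima of $W/\Z(0,\br)$ are $\approx R_1$. By \eqref{eqn.Ext},
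\[\cov W\approx|\br|R_1^{k-1},\qquad\lambda_{\max}(W)\lessapprox R_1,\qquad\lambda_{\max}(\mc L)\lessapprox R_1.\]
We regard $W$ also as a lattice in $\R^d$.

\medskip
\noindent\textbf{Second phase:} Take $Z=W^\perp\subset\R^d$ and $\Gamma=\mc L/W$. Now $W$ is fixed, and Lemma \ref{lem.Generic} applies since $x<b$. For most $\bz$, all minima of $\mc L/W$ at time $t_2$ are
\[\approx(e^{t_2}/\cov W)^{1/(n-k)}\approx e^{bT-\vartheta/d}.\]

\medskip
\noindent\textbf{Third phase:} Take $Z=\R^d$. Let $\bm e_1=\br/|\br|$, and let $\bm e_2\perp\bm e_1$ be a unit vector in the span of $W$. We restrict $\bz$ by
\begin{equation}\label{eqn.Slab}
|\bz\cdot\bm e_1|\le1/T,\qquad|\bz\cdot\bm e_2|\ge1/2,
\end{equation}
which leaves a set of measure $\gg1/T$. For $t=t_2+\tau$ put
\[R(\tau)=(e^\tau\cov W)^{1/k}\approx\exp\left(T-\frac{t_3-t}k+\frac{(n-k)\vartheta}{dk}\right).\]
Apply Lemma \ref{lem.Generic} to $\Gamma=W$ at each of the $O(T)$ times $t\in[t_2,t_3]$ for which $t_3-t\in\Z$ and $R(\tau)\ge\lambda_{\max}(W)$. These include $t_3$, since $x<1$. The exceptional sets have total measure $O(T^{-2})$, so a set of $\bz$ of measure $\gg1/T$ remains. For these $\bz$, monotonicity in $\tau$ gives
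\begin{equation}\label{eqn.Short}
\lambda_{\max}(g_{\tau,\bz}W)\lessapprox\max\{R(\tau),R_1\}\le e^{\beta t+O(\sqrt T)}\qquad(t_2\le t\le t_3).
\end{equation}
Here we used $\beta t_2=xT$, $\beta t_3=T$ and $1/k>\beta$.

At time $t_3$ all minima of the image of $W$ are $\approx R(t_3-t_2)$. The horizontal vector with last coordinates
\[\bm e_1-\frac{\bz\cdot\bm e_1}{\bz\cdot\bm e_2}\,\bm e_2\]
is fixed by $g_{\tau,\bz}$, so it lies in the span of this image. After a correction, the image of $W$ therefore contains a primitive vector $(0,\br')$ with
\begin{equation}\label{eqn.New}
|\br'|\approx R(t_3-t_2),\qquad\left|\frac{\br'}{|\br'|}-\frac{\br}{|\br|}\right|\ll\frac1T.
\end{equation}

During this phase $\lambda_{\max}(\mc L/W)$ grows by at most a constant factor. Indeed, by \eqref{eqn.Slab} we can add to any $\bv\in\R^n$ a multiple of $(0,\bm e_2)$ of length $O(|\bv|)$ so that the image of the sum under $g_{\tau,\bz}$ is horizontal. That image has length $O(|\bv|)$. Thus at time $t_3$,
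\[\big|\log|\br'|-T\big|\le\tfrac12\sqrt T+O(\log T),\qquad\log\lambda_{\max}(\mc L)\le bT+\tfrac12\sqrt T+O(\log T).\]
This gives \eqref{eqn.Ind} for $\br'$ and the next parameter $T'=T/a$.

\medskip
\noindent\textbf{The Cantor set and its dimension:} Consider a phase from time $t_-$ to time $t_+$, and put $D=\dim Z$. The permitted vectors $\bz$ have relative measure $\gg1/T$. We can therefore select $\lceil e^{D(t_+-t_-)}/T^2\rceil$ of them at mutual distances at least $10e^{t_--t_+}$. The closed balls of radius $2e^{-t_+}$ about the resulting points are disjoint, and they lie in the ball of radius $2e^{-t_-}$ about the old point. These nested balls define a Cantor set $\mc E$. Let $\mu$ be the probability measure which divides the mass of each ball equally among its successors.

A ball of radius $e^{-t}$, with $t_-\le t\le t_+$, meets $O(1)$ of the balls at time $t_-$, and $O(e^{D(t_+-t)})$ successors of each. There are $O(\log t)$ earlier phases, so its $\mu$-measure is at most
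\[\exp\big(-td+I(t)+o(t)\big),\]
where $I(t)$ is the integral of $d-D$ up to time $t$.

The integrand takes the values $1,k,0$ in the three phases. Hence $I(t)/t$ is monotone in the first phase, nondecreasing in the second and nonincreasing in the third. Its upper limit is thus attained along the times $t_2$. A full cycle contributes
\[(t_1-t_0)+k(t_2-t_1)=\big(\omega(1-a)+(k-1)(\eps+(d-k)u)\big)T.\]
Summing the geometric series and dividing by $t_2$, we find that $\limsup I(t)/t=\Phi_k(u)$. The mass distribution principle \cite[Section 4.1]{Falc} gives $\dim_H\mc E\ge d-\Phi_k(u)$.

\medskip
\noindent\textbf{The accumulation points:} Let $\balph\in\mc E$. It is within $2e^{-t_+}$ of the point constructed at any time $t_+$. By \eqref{eqn.Move}, our estimates for minima therefore hold for $\mc L(t,\balph)$ up to constant factors. At the times $t_1$ we have $|\br|\lessapprox\lambda_1$, so $\lambda_1$ is unbounded and $\balph\in K_d$. By \eqref{eqn.New}, the vectors $\br/|\br|$ belonging to $\balph$ converge to a unit vector $\bm e$.

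Let $\eta'>\eta$ and $\beta'=\eta'/(1+\eta')>\beta$. Consider pairs $(q,\bp)$ with $|q|\to\infty$ and $|q|^{\eta'}|q\balph-\bp|$ bounded. Define $t$ by $e^{-t}=|\balph-\bp/q|$. Then $t\to\infty$, and the vector \eqref{eqn.Dual} has length $\sqrt2|q|e^{-t}\ll e^{-\beta't}$. Its inner products with $\mc L(t,\balph)$ are integers. So it is eventually orthogonal to all vectors of that lattice of length at most $e^{\beta t+O(\sqrt t)}$.

Choose the cycle for which $t_2-\sqrt T\le t<t_2'-\sqrt{T'}$, where primes refer to the next cycle. Let $(y_0,\br')\in\mc L(t,\balph)$ be the image of the integer vector that gave $(0,\br')$. The construction keeps this vector horizontal until time $t_2'$, so
\[|y_0|\ll e^{t-t_2'}|\br'|=o(|\br'|).\]
If $t\ge t_3$, its length is at most $e^{\beta t+O(\sqrt t)}$. If $t\le t_3$, it lies in the span of lattice vectors satisfying that bound, by \eqref{eqn.Short} and monotonicity. In either case it is orthogonal to \eqref{eqn.Dual}, and so
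\[|\br'\cdot(q\balph-\bp)|=|y_0|e^{-t}|q|=o\big(|\br'|\,|q\balph-\bp|\big).\]
Therefore $\mc A_{\eta'}(\balph)\subseteq\bm e^\perp$.
\end{proof}

\section{Proof of Theorem \ref{thm.Orbit}}\label{sec.Orbit}
We return to the notation of Section \ref{subsec.Alg}. As in \cite[Section 6]{DH}, the formulas
\[q=\Tr(\xi),\qquad p_i=\Tr(\xi\alpha_i)\]
define a bijection from $\Lambda^*$ to $\Z^{d+1}$. Under it,
\begin{equation}\label{eqn.Dict}
q\balph-\bp=M\xi',\qquad q=\xi+O(|\xi'|).
\end{equation}
The image of $M$ contains $\Z^d$, so $M$ is invertible.

Different pairs $(q,\bp)$ give different normalized approximations. Indeed, if $(q,\bp)$ and $(q_1,\bp_1)$ give the same one, then with $c=|q_1/q|^{1/d}$ we have
\[(q,\bp)-c(q_1,\bp_1)=(q-cq_1)(1,\balph).\]
For $d\ge2$ the vector $(1,\balph)$ lies in no rational plane, and for $d=1$ the number $c$ is rational. In both cases $q=cq_1$. This forces $c=1$, and the pairs are equal.

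The group $U$ has finite index in the unit group of $K$ (see \cite[Section 2.3]{DH}). Hence the nonzero elements of $\Lambda^*$ of bounded norm form finitely many $U$-orbits. Also, by Dirichlet's unit theorem, the points $(\log u,\pi(u))$ with $u\in U$ form a cocompact lattice in $\R\times S$. In the compact quotient, the points $(m,1)$ come arbitrarily close to the identity for arbitrarily large $m\in\N$. So there are units $u\to\infty$ with $\pi(u)\to1$. It follows that every element of $\Sigma$ is a limit of points $\pi(u)$ with $u\in U$ and $u\to\infty$.

Let $\xi_0\in\Lambda^*\setminus\{0\}$ and $\by\in\Sigma$, and take $\xi=\xi_0u$ with $u\to\infty$ and $\pi(u)\to\by$. Then $\xi'\to\bm0$, and \eqref{eqn.Dict} gives
\begin{equation}\label{eqn.Asymp}
|q|^{1/d}(q\balph-\bp)=(1+o(1))M\pi(\xi).
\end{equation}
These distinct vectors tend to $M(\pi(\xi_0)\by)$, which is therefore an accumulation point.

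Conversely, suppose that distinct normalized approximations tend to $\bm\gamma$. Then $|q|\to\infty$ and $\xi'\to\bm0$, so \eqref{eqn.Asymp} holds and $\pi(\xi)\to M^{-1}\bm\gamma$. The function $|y_1\cdots y_r||y_{r+1}\cdots y_{r+s}|^2$ takes the value $|\NN(\xi)|$ at $\pi(\xi)$, so the norms are bounded. Along a subsequence all $\xi$ lie in one orbit $\xi_0U$, and then $\bm\gamma\in M(\pi(\xi_0)\Sigma)$. This proves \eqref{eqn.Orbit}.

Finally, $M(\pi(\xi)S)=|\NN(\xi)|^{1/d}\mc C_\xi$, so $\Sigma=S$ implies \eqref{eqn.Full}. If $\Sigma\ne S$, then $\Sigma$ is nowhere dense in the connected group $S$. By Baire's theorem, countably many cosets of $\Sigma$ cannot cover a coset of $S$, and \eqref{eqn.Full} fails.\qed

\section{Proof of Theorem \ref{thm.Full}}\label{sec.Full}
Let $\rho=r+s$, and let $u_1,\ldots,u_\rho$ be a basis of $U$. The matrix $(\log|\sigma_j(u_l)|)_{1\le j,l\le\rho}$ is invertible, so there are unique real numbers $c_1,\ldots,c_\rho$ with
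\begin{equation}\label{eqn.c}
\sum_lc_l\log|\sigma_j(u_l)|=-1\qquad(1\le j\le\rho).
\end{equation}
Let $F\subset\C$ be the Galois closure of $K$, and put $G=\mathrm{Gal}(F/\Q)$ and $H=\mathrm{Gal}(F/K)$. Let $v_1,\ldots,v_N$ be a basis of the group of positive real units of $F$. For every unit $v$ of $F$, the number $\log|v|=\frac12\log(v\bar v)$ is a rational combination of the $\log v_i$. In particular,
\begin{equation}\label{eqn.Field}
c_1,\ldots,c_\rho\in\Q(\log v_1,\ldots,\log v_N).
\end{equation}

\begin{lemma}\label{lem.Indep}
If \textup{(L)} holds, then $c_1,\ldots,c_\rho$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Let $E=\mc O_F^\times\otimes\R$, written additively. The units $u_l$ form a basis of the fixed space $E^H$, and $\sum_{g\in G}g$ acts on $E$ as zero. Let $\mc V$ be the space of linear forms on $E$ that are invariant under complex conjugation. It contains $\ell=\log|\cdot|$. Put $y=\sum_lc_lu_l\in E^H$. By \eqref{eqn.c} and the product formula,
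\begin{equation}\label{eqn.y}
\ell(gy)=d\quad\text{for }g\in H,\qquad\ell(gy)=-1\quad\text{for }g\notin H.
\end{equation}

Extend each $\sigma_j$ to an element $g_j\in G$. For $\ell'\in\mc V$ near $\ell$ there is a unique $y(\ell')\in E^H$ with $\ell'(g_jy(\ell'))=-1$ for $1\le j\le\rho$. By Cramer's rule, its coordinates in the basis $(u_l)$ are fixed rational functions over $\Q$ of $\ell'(v_1),\ldots,\ell'(v_N)$.

Suppose that a linear form $\phi$ on $E^H$, with rational coefficients in this basis, vanishes at $y=y(\ell)$. By (L), the numbers $\ell(v_i)=\log v_i$ are algebraically independent. Hence $\phi(y(\ell'))=0$ for all $\ell'\in\mc V$ near $\ell$.

Given $z\in E^H$, define an endomorphism of $E$ by
\[A(v)=\frac1{|G|}\sum_{g\in G}\ell(gv)\,g^{-1}z.\]
It commutes with $G$. Since $|G|=(d+1)|H|$, equation \eqref{eqn.y} gives
\[A(y)=\frac1{|G|}\Big((d+1)|H|z-\sum_{g\in G}g^{-1}z\Big)=z.\]
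For small $\tau$, the form $\ell'=\ell\circ(1+\tau A)^{-1}$ therefore belongs to $\mc V$ and satisfies $\ell'(g_j(y+\tau z))=\ell(g_jy)=-1$. Thus $y(\ell')=y+\tau z$, and $\phi(z)=0$. As $z$ was arbitrary, $\phi=0$.
\end{proof}

The next lemma deals with the arguments at the complex places. It uses only the fact that $K$ has a real embedding.

\begin{lemma}\label{lem.Args}
Let $(a_\sigma)$ be integers indexed by all embeddings $\sigma:K\to\C$, with $\sum_\sigma a_\sigma=0$. If $\prod_\sigma\sigma(u)^{a_\sigma}=1$ for every $u\in U$, then all $a_\sigma$ are zero.
\end{lemma}

\begin{proof}
Apply $g\in G$ to the relation and take absolute values. This gives
\[\sum_\sigma(a_{g^{-1}\sigma}+a_{g^{-1}\bar\sigma})\log|\sigma(u)|=0\qquad(u\in U).\]
By Dirichlet's unit theorem the coefficients are all equal. Their sum is zero, so they vanish. Taking $\sigma=\sigma_0=\bar\sigma_0$ gives $a_{g^{-1}\sigma_0}=0$, and $G$ permutes the embeddings transitively.
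\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Full}]
By Theorem \ref{thm.Orbit} and Pontryagin duality, it suffices to show that a character $\chi$ of $S$ which is trivial on $\pi(U)$ is trivial. The group $\R_{>0}^r\times(\C^\times)^s$ is the direct product of $S$ and the positive scalars. Extend $\chi$ trivially on the scalars. Then
\[\chi(\by)=\prod_{j=1}^\rho|y_j|^{it_j}\prod_{j=r+1}^\rho\left(\frac{y_j}{|y_j|}\right)^{m_j},\qquad t_j\in\R,\quad m_j\in\Z,\quad\sum_jt_j=0,\]
and $\chi(u')=1$ for all $u\in U$. Put $\theta_l=\sum_jt_j\log|\sigma_j(u_l)|$. The number
\[e^{i\theta_l}=\prod_{j>r}\left(\frac{\sigma_j(u_l)}{|\sigma_j(u_l)|}\right)^{-m_j}\]
is algebraic, and \eqref{eqn.c} gives
\begin{equation}\label{eqn.Rel}
\sum_lc_l\theta_l=-\sum_jt_j=0.
\end{equation}

Choose from the $\theta_l$ a basis $(\psi_h)$ of their $\Q$-span, and write $\theta_l=\sum_hb_{lh}\psi_h$ with $b_{lh}\in\Q$. The real numbers $\log v_1,\ldots,\log v_N$ and the purely imaginary numbers $i\psi_h$ are together linearly independent over $\Q$. By (L) they are algebraically independent. Hence \eqref{eqn.Field} and \eqref{eqn.Rel} imply that $\sum_lc_lb_{lh}=0$ for every $h$. By Lemma \ref{lem.Indep}, all $b_{lh}$ vanish.

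Thus all $\theta_l$ are zero, and so are all $t_j$. Squaring the equation $\chi(u')=1$ now gives
\[\prod_{j>r}\big(\sigma_j(u)/\bar\sigma_j(u)\big)^{m_j}=1\qquad(u\in U).\]
By Lemma \ref{lem.Args}, all $m_j$ are zero. So $\chi$ is trivial.
\end{proof}

It remains to justify the statement about \eqref{eqn.Recip}, for which we do not assume (L). If $K$ is totally real, the characters of $S$ trivial on $\pi(U)$ correspond to the vectors $(\theta_l)\in2\pi\Z^d$ satisfying \eqref{eqn.Rel}. So \eqref{eqn.Full} holds exactly when the $c_l$ are linearly independent over $\Q$. This condition is unchanged if the $u_l$ in \eqref{eqn.c} are replaced by any $d$ independent units.

For $K=\Q(\sqrt2,\sqrt3)$ take $u_1=1+\sqrt2$, $u_2=2+\sqrt3$ and $u_3=5+2\sqrt6$. Each nontrivial automorphism fixes one of these units and sends the other two to their inverses, up to sign. Hence $c_l=1/\log u_l$, as claimed.

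\end{document}
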